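\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{restateMain}{Theorem~\ref{Thm:Main}}
\newtheorem*{restateSharp}{Theorem~\ref{Thm:Sharp}}
\newtheorem*{restateTorus}{Corollary~\ref{Cor:Torus}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\bdy}{\partial}
\newcommand{\calS}{\mathcal{S}}

\title{Sharp bounds for the tree-width of knot diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a knot with a diagram of tree-width at most $k \geq 5$ has an essential planar meridional surface with at most $2k-2$ boundary components, or has bridge number at most $\lfloor (4k+1)/3 \rfloor$. Neither number can be lowered, however much the other is raised. We also find optimal bounds for smaller $k$. This sharpens a theorem of de Mesmay, Purcell, Schleimer and Sedgwick. As an application we determine the tree-width of every torus knot up to an additive constant.
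\end{abstract}

\maketitle

\section{Introduction}

A graph has small \emph{tree-width} if it can be assembled from small pieces in a tree-like pattern. Several knot invariants that are hard to compute in general become tractable on diagrams of small tree-width. Examples are the Jones and Kauffman polynomials~\cite{MM} and the HOMFLY-PT polynomial~\cite{Burton}. The \emph{diagrammatic tree-width} $\tw(K)$ of a knot $K$ is the least tree-width of a diagram of $K$. What, exactly, does a bound on $\tw(K)$ say about the topology of $K$?

The first answer is due to de Mesmay, Purcell, Schleimer and Sedgwick~\cite{MPSS}. They prove that if $\tw(K) \leq k$, then $K$ has an essential planar meridional surface with at most $8k+8$ boundary components, or has bridge number $b(K) \leq 4k+4$. Here we find the optimal form of this dichotomy. Set
\[
\beta(3) = 3, \qquad \beta(4) = 6, \qquad \beta(k) = \left\lfloor \frac{4k+1}{3} \right\rfloor \quad \text{for $k \geq 5$.}
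\]

\begin{restateMain}
Suppose that $k \geq 3$ and $\tw(K) \leq k$. Then
\begin{enumerate}
\item $K$ has an essential planar meridional surface with at most $2k-2$ boundary components, or
\item $b(K) \leq \beta(k)$.
\end{enumerate}
\end{restateMain}

The elementary case $k = 2$ is Remark~\ref{Rem:Two}. Both bounds are attained for every $k$.

\begin{restateSharp}
Suppose that $k \geq 3$ and $N$ are integers.
\begin{enumerate}
\item There is a knot $K$ with $\tw(K) \leq k$ and $b(K) > N$ that has no essential planar meridional surface with fewer than $2k-2$ boundary components.
\item There is a knot $K$ with $\tw(K) \leq k$ and $b(K) = \beta(k)$ that has no essential planar meridional surface with at most $2k-2$ boundary components. If $k \neq 4$, we may also arrange that it has none with at most $N$ boundary components.
\end{enumerate}
\end{restateSharp}

The proof of Theorem~\ref{Thm:Main} runs as follows. Suppose that alternative (1) fails. Given a sphere meeting $K$ in few points, Lemma~\ref{Lem:Complete} lets us replace the contents of one side by a trivial tangle, and delete some strands, without changing the knot type. So we may collapse parts of the diagram to single vertices. We do this, guided by the tree-decomposition, until the bridge number can be read off. The extreme case is three trivial tangles glued along a double bubble with $2k+2$ punctures. Tubing two of them together costs a further third, which explains the coefficient $4/3$.

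The knots of Theorem~\ref{Thm:Sharp} are also built from double bubbles, using complicated gluing maps. There are three families.
\begin{itemize}
\item A single double bubble realizes $\beta(k)$ for $k \neq 4$.
\item A long chain of double bubbles realizes $2k-2$.
\item Two double bubbles, in a tetrahedral pattern, realize $\beta(4)$.
\end{itemize}

For torus knots our method gives more than Theorem~\ref{Thm:Main} does.

\begin{restateTorus}
Suppose that $2 \leq p < q$ are coprime. Then
\[ p-2 \leq \tw(T(p,q)) \leq p+1. \]
\end{restateTorus}

\noindent
We do not determine the exact value within this range.

\subsection{Relations with earlier work}

The idea of capping off curves in a diagram to obtain spheres comes from~\cite{MPSS}. That paper then applies the thin position theorem of Hayashi and Shimokawa~\cite{HS}; we use Lemma~\ref{Lem:Complete} instead. Lunel and de Mesmay~\cite{LdM} introduced double bubbles to this subject, and their spheres, like ours, cost only two punctures per crossing. They prove $\tw(T(p,q)) \geq p/3$, which to our knowledge was the best lower bound for torus knots. The saving in Lemma~\ref{Lem:Bridge} from contracting an edge corresponds to the ghost arcs of Taylor and Tomova~\cite{TT}.

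Our analysis of the examples uses Gabai's thin position argument~\cite{Gabai}. It also adapts the distance bounds of Bachman and Schleimer~\cite{BS}, and the spanning and splitting technique of Johnson in the form given by Johnson and Tomova~\cite{JT}. The single double bubble with $k = 3$ gives Montesinos knots, whose bridge numbers were found by Boileau and Zieschang~\cite{BZ}. Representations like the one used for Corollary~\ref{Cor:Torus} were used by Cornwell~\cite{Cornwell} to compute meridional rank. Our matrices are the classical generators of a hypergeometric group~\cite{BH}.

\section{Background}

\subsection{Graph theory}

Graphs may have loops and multiple edges. A \emph{tree-decomposition} of a graph is a tree with a set of vertices, called a \emph{bag}, at each node. We require that the ends of each edge share a bag, and that the bags containing a given vertex form a non-empty subtree. The \emph{tree-width} is the least $k$ for which all bags can have size at most $k+1$. The \emph{adhesion set} of an edge of the tree is the intersection of its two bags. Contracting edges does not increase tree-width. Subdividing edges does not affect the condition ``tree-width at most $k$'' when $k \geq 2$, so our conventions agree with those of~\cite{MPSS}.

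Suppose that $Q$ is a graph with vertex set $V$ and that $X \subset V$. We write $Q[X]$ for the induced subgraph and $\rho(X)$ for its first Betti number. We form $Q/X$ by collapsing all of $Q[X]$ to one vertex. The \emph{cut} $\delta(X)$ is the set of edges from $X$ to $V - X$. If all degrees are even then all cuts have even size.

The cut $\delta(X)$ is a \emph{bond} if $Q[X]$ and $Q[V-X]$ are connected. In a connected graph every cut is a disjoint union of bonds. In a connected plane graph every bond is the set of edges crossed by some Jordan curve.

\subsection{Knots and tangles}

Diagrams lie in the equatorial sphere $S^2 \subset S^3$. A tangle in a ball is \emph{trivial} if its strands are arcs that are simultaneously parallel into the boundary. Deleting strands preserves triviality. So does gluing two trivial tangles along a disk containing at most one endpoint.

A \emph{sphere} is an embedded two-sphere $S \subset S^3$ transverse to the knot $K$. The points of $S \cap K$ are its \emph{punctures}, and their number is its \emph{weight} $w(S)$. A simple closed curve in $S - K$ is \emph{trivial} if one of its sides has no punctures. It is \emph{essential} if each side has at least two. A \emph{compressing disk} is a disk missing $K$ that meets $S$ exactly in its boundary, a non-trivial curve. That curve is then essential, since a meridian is not null-homotopic.

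A sphere is \emph{essential} if it has no compressing disk and bounds a trivial tangle on neither side. Essential spheres of weight $w$ correspond to connected essential planar meridional surfaces with $w$ boundary components. We use innermost disk arguments, and the irreducibility of $S^3 - K$, freely.

\subsection{Curve graphs}
\label{Sec:Curves}

The \emph{curve graph} of a sphere with $2r \geq 4$ punctures has a vertex for each isotopy class of essential curves. Edges record disjointness, or intersection number two if $r = 2$. The distance between two curves is bounded in terms of their intersection number. There are finitely many mapping class group orbits of vertices. Hence every orbit of a finite index subgroup is coarsely dense.

The \emph{disk set} of a trivial tangle consists of the boundaries of its compressing disks. There are curves arbitrarily far from the disk set. For $r = 2$ this holds because the disk set is one vertex of the Farey graph. For $r \geq 3$ it holds because there are $r$--bridge spheres whose two disk sets are arbitrarily far apart~\cite[Theorem~1.1]{JM}.

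\section{Carriers}

Suppose that $\calS$ is a finite family of disjoint spheres. A \emph{piece} of $\calS$ is the closure $P$ of a component of $S^3 - \bigcup \calS$. The complement of $P$ is a union of balls. A \emph{completion} of $P$ is a link obtained from $K \cap P$ by filling each of these balls with a trivial tangle.

\begin{lemma}
\label{Lem:Complete}
Suppose that every sphere of $\calS$ has weight at most $w$, and that $K$ has no essential sphere of weight at most $w$. Then $K$ is isotopic to a component of a completion of some piece of $\calS$.
\end{lemma}

\begin{proof}
We induct on $\sum_{S \in \calS} \max\{w(S) - 2, 0\}$. Suppose first that no sphere of $\calS$ is compressible. Then each bounds a trivial tangle on some side. Orient the corresponding edge of the dual tree away from that side. A sink is a piece having $K$ itself as a completion.

Otherwise, by an innermost disk argument, some $S \in \calS$ has a compressing disk $D$ contained in a piece $P$. Compressing $S$ along $D$ lowers the sum. It cuts $P$ in two, adds a two-handle to the piece $R$ on the other side of $S$, and leaves the other pieces alone. It suffices to show that each completion of a new piece is isotopic to a sublink of a completion of an old one.

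A completion of the enlarged $R$ is a completion of $R$, because it joins two trivial tangles along an unpunctured disk.

Now let $P'$ be one of the two parts of $P$. Let $B$ be the ball bounded by $S$ on the side away from $P$. Cut $B$, along a disk with boundary $\bdy D$, into balls $B'$ and $B''$, with $B'$ adjacent to $P'$. The complementary ball of $P'$ containing $B$ is obtained from $B'$ by attaching a ball along that disk. So, given a completion of $P'$, we may shrink the trivial tangle in this complementary ball into $B'$. Fill $B''$, and the complementary balls of $P$ that are not yet filled, with any trivial tangles. This gives a completion of $P$ containing the given link.
\end{proof}

\begin{definition}
Suppose that $Q \subset S^2$ is a graph. Thicken its vertices to small balls. We say that $Q$ \emph{carries} $K$ if we can obtain a knot isotopic to $K$ by deleting some edges and filling each ball with a trivial tangle.
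\end{definition}

A diagram of $K$ carries $K$. Subdividing an edge preserves carrying. So does contracting an edge that is not a loop, since this glues two trivial tangles along a disk with at most one endpoint.

\begin{lemma}
\label{Lem:Bridge}
Suppose that $Q$ carries $K$. Then for every $X \subset V$ we have
\[ b(K) \leq \tfrac12 |\delta(X)| + \rho(X) + \rho(V - X). \]
If $Q$ is three-colorable and has at most $n$ edges, then $b(K) \leq \max\{ n/2, \, 2n/3 - 1 \}$.
\end{lemma}

\begin{proof}
Deleting edges does not increase the right-hand side, so we may assume that $K$ uses every edge. Contract spanning forests of $Q[X]$ and $Q[V - X]$. This leaves $\rho(X)$ loops on one side and $\rho(V-X)$ on the other.

View $Q$ as lying in a horizontal plane of $\mathbb{R}^3$. Raise the balls of $X$ and lower the others. Make the edges of $\delta(X)$ monotone. Give each upper loop one minimum and each lower loop one maximum. Arrange the trivial tangles so that each strand has one critical point, a maximum in the upper balls and a minimum in the lower. The upper balls contain $\frac12|\delta(X)| + \rho(X)$ strands, which proves the first claim.

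For the second, let $X$ be the union of the two color classes joined by the fewest edges, say $a \leq n/3$ of them. If $a = 0$ then $b(K) \leq n/2$. Otherwise $\rho(X) \leq a - 1$, and so $b(K) \leq (n-a)/2 + a - 1 \leq 2n/3 - 1$.
\end{proof}

From here until Theorem~\ref{Thm:Main} we fix $k \geq 3$ and assume that \emph{$K$ has no essential sphere of weight at most $2k-2$}. A cut or a degree is \emph{light} if its size is at most $2k-2$, and \emph{heavy} otherwise.

Suppose that $\pi$ maps the vertices of $Q$ to the nodes of a tree. Each edge of the tree then determines a cut of $Q$. To form the \emph{torso} at a node $t$, we collapse $Q[\pi^{-1}(T)]$ to a \emph{branch vertex} for each branch $T$ at $t$. To \emph{split} a vertex is to replace it by several vertices that share out its edges.

\begin{lemma}
\label{Lem:Cut}
Suppose that $Q$ is connected, has even degrees, and carries $K$.
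\begin{enumerate}
\item If $\delta(X)$ is a light bond, then $Q/X$ or $Q/(V - X)$ carries $K$.
\item Suppose that every edge of the tree determines a light cut. Then $K$ is carried by a plane graph that is a component of the result of splitting the branch vertices of some torso. The new vertices have light even degrees.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose we are given disjoint Jordan curves in $S^2$, missing the vertices, each crossing $Q$ at most $2k-2$ times. Cap them off, above and below $S^2$, to obtain disjoint spheres. Apply Lemma~\ref{Lem:Complete} and delete the extra components of the completion. We find a region of $S^2$, bounded by some of the curves, such that collapsing each of its complementary disks to a vertex gives a graph carrying $K$.

For (1), use the curve dual to the bond. For (2), root the tree. For each node $t$ let $X_t$ be the set of vertices mapped to $t$ or its descendants. Any two of these sets are nested or disjoint. So the graphs $Q[X_t]$ have regular neighborhoods with disjoint boundaries, and the boundary for $t$ crosses each edge of $\delta(X_t)$ once. Use all of these boundary curves. The regions inside the neighborhood for $t$, and outside those for its children, give the components of a splitting of the torso at $t$.
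\end{proof}

\section{Marked graphs}

We aim for the following conclusion.
\begin{equation}
\label{Eqn:Goal}
\begin{minipage}{0.8\textwidth}
Either $b(K) \leq k+2$, or $K$ is carried by a three-colorable plane graph with at most $2k+2$ edges.
\end{minipage}
\end{equation}

The graphs in the next definition model a single bag. The marked vertices play the role of the crossings in the bag.

\begin{definition}
A \emph{marked graph} is a connected loopless plane graph $Q$, with all degrees light and even, together with a set of pairwise non-adjacent \emph{marked} vertices of degree four. If there are $q$ marked vertices, the \emph{size} of $Q$ is $\sigma(Q) = |E(Q)| - 2q$. Equivalently, it is $2q$ plus the number of edges joining unmarked vertices.
\end{definition}

Call a set $X$ of at least two vertices \emph{mergeable} if
\begin{itemize}
\item $Q[X]$ is connected,
\item every marked vertex of $X$ has at least two edges in $Q[X]$, and
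\item the bond $\delta(Y)$ is light for every component $Y$ of $Q - X$.
\end{itemize}
Let $Q^Y = Q/(V - Y)$, and let $Q_X$ be the result of collapsing every $Y$ to a vertex. These are marked graphs, with the new vertices unmarked. Each $Q^Y$ has fewer vertices than $Q$. Also $\sigma(Q^Y) \leq \sigma(Q)$, because a marked vertex of $X$ contributes at most two edges to $Q^Y$. Applying Lemma~\ref{Lem:Cut}(1) to the components $Y$ in turn gives:
\begin{equation}
\label{Eqn:Merge}
\text{if $Q$ carries $K$, then so does $Q_X$ or one of the $Q^Y$.}
\end{equation}

Here is an example. Suppose that a marked vertex $s$ has two or more edges to a vertex $h$. Then $X = \{h, s\}$ has $|\delta(X)| \leq \deg h$, so it is mergeable. We call $X$ a \emph{doubled pair}. At most two edges of $Q_X$ miss $h$. So Lemma~\ref{Lem:Bridge}, applied to $\{h\}$, gives:
\begin{equation}
\label{Eqn:Doubled}
\text{if $X$ is a doubled pair and $Q_X$ carries $K$, then $b(K) \leq k$.}
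\end{equation}

\begin{lemma}
\label{Lem:OneBag}
If a marked graph of size at most $2k+2$ carries $K$, then \eqref{Eqn:Goal} holds.
\end{lemma}

\begin{proof}
Suppose that \eqref{Eqn:Goal} fails, and choose such a graph $Q$ with the fewest vertices. By \eqref{Eqn:Merge}, the graph $Q_X$ carries $K$ for every mergeable $X$. By \eqref{Eqn:Doubled}, every marked vertex has four distinct neighbors.

Suppose that there are $q$ marked and $p$ unmarked vertices. We claim that $q \leq p-2$. If $q = 0$ this holds because $Q$ has an edge. Otherwise the edges at marked vertices form a simple bipartite plane graph, so $4q \leq 2(p+q) - 4$. It follows that
\[ \rho(V) = \sigma(Q) + q - p + 1 \leq 2k+1. \]
For a bond $\delta(X)$ we have $\rho(X) + \rho(V - X) = \rho(V) + 1 - |\delta(X)|$. If the bond were heavy, Lemma~\ref{Lem:Bridge} would give $b(K) \leq \rho(V) + 1 - k \leq k+2$. So all bonds are light.

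Suppose that two unmarked vertices $h$ and $h'$ are adjacent. Then $X = \{h,h'\}$ is mergeable, and $Q_X$ is three-colorable. Each marked vertex has at most two edges to $X$, so $Q_X$ has at most $\sigma(Q)$ edges. This gives \eqref{Eqn:Goal}, a contradiction.

Thus every edge has a marked end. Let $X$ consist of a marked vertex $s$ and two of its neighbors. This is mergeable. Every other marked vertex has at most two edges to $X$, so $\sigma(Q_X) \leq \sigma(Q)$. A third neighbor of $s$ has even degree, so it is adjacent to another marked vertex. Hence $Q_X$ has fewer vertices than $Q$, a contradiction.
\end{proof}

We must also deal with two bags that meet in a heavy cut.

\begin{definition}
A marked graph is \emph{two-sided} if its vertices are partitioned into sets $A$, $B$ and $M$ as follows.
\begin{itemize}
\item Every vertex of $M$ is marked and has two edges to $A$ and two to $B$.
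\item Every marked vertex of $A$ has all of its edges in $Q[A]$, and $\sigma(Q[A]) \leq 2$. The same holds for $B$.
\item $|\delta(A)| \leq 2k$.
\end{itemize}
\end{definition}

So $Q[A]$ either has no marked vertex and at most two edges, or has one marked vertex and only its four edges. Note that $|\delta(A)| = |\delta(B)|$ and
\[ \sigma(Q) = |\delta(A)| + \sigma(Q[A]) + \sigma(Q[B]) \leq 2k+4. \]

\begin{lemma}
\label{Lem:TwoBags}
If a two-sided marked graph carries $K$, then \eqref{Eqn:Goal} holds.
\end{lemma}

\begin{proof}
Suppose that \eqref{Eqn:Goal} fails, and choose such a graph $Q$ with the fewest vertices. By Lemma~\ref{Lem:OneBag} we have $\sigma(Q) \geq 2k+3$. Hence $|\delta(A)| = 2k$, and both $Q[A]$ and $Q[B]$ have edges.

Suppose that $X$ is a doubled pair, or is a mergeable subset of $A$ or of $B$. Then each $Q^Y$ is two-sided: put the new vertex on the side containing the unmarked vertices of $X$. So $Q_X$ carries $K$. By \eqref{Eqn:Doubled}, every marked vertex has four distinct neighbors. If $X \subset A$ is mergeable then $\sigma(Q_X) \leq |\delta(X)| + 2$, so Lemma~\ref{Lem:OneBag} forces $\delta(X)$ to be heavy. Therefore $\delta(X)$ is heavy for every $X \subset A$ satisfying the first two conditions for mergeability.

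Apply this to a component of $Q[A]$ containing an edge. Its cut must be all of $\delta(A)$, and so $Q[A]$ is connected.

Suppose that $|A| \geq 3$. Then $Q[A]$ is a path with two edges or a star with four. For any leaf $z$ we have $|\delta(A - z)| = 2k + 2 - \deg z$. As this cut is heavy, every leaf has degree two in $Q$. But then the center has degree $|\delta(A)| = 2k$, which is not light.

We deduce that $A = \{A_1, A_2\}$ consists of two unmarked vertices, joined by $\alpha \in \{1,2\}$ edges. Likewise $B = \{B_1, B_2\}$ is joined by $\alpha' \in \{1,2\}$ edges. So $\sigma(Q) = 2k + \alpha + \alpha'$. Each vertex of $M$ is adjacent to all four, so $|M| \leq 2$ by planarity.
\begin{itemize}
\item Suppose that $|M| = 0$. Lemma~\ref{Lem:Bridge}, applied to $A$, gives $b(K) \leq k+2$.

\item Suppose that $|M| = 2$. The edges at $M$ form a copy of $K_{2,4}$, which orders the unmarked vertices cyclically. Opposite ones are not adjacent. Let $X$ consist of an opposite pair and one marked vertex. Both $X$ and its complement induce trees, and $|\delta(X)| = \sigma(Q)$. Again $b(K) \leq k+2$.

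\item Suppose that $|M| = 1$. Since $Q$ contains no $K_5$, we may assume that $A_1$ is not adjacent to $B_2$. Let $x$ and $y$ count the edges $A_1B_1$ and $A_2B_2$, respectively. Then
\[ \deg A_2 = \sigma(Q) - 1 - \alpha' - x \leq 2k-2, \]
so $x \geq \alpha + 1$. Using $B_1$ we similarly find $y \geq \alpha' + 1$. Hence $\delta(\{A_2, B_2\})$ is a bond of size $\sigma(Q) - x - y \leq 2k-2$. Collapsing its two sides gives marked graphs of sizes $\sigma(Q) - x$ and $\sigma(Q) - y$, both at most $2k+2$. Lemmas~\ref{Lem:Cut}(1) and~\ref{Lem:OneBag} now give \eqref{Eqn:Goal}.
\end{itemize}
Each case is a contradiction.
\end{proof}

\begin{proposition}
\label{Prop:Structure}
Suppose that $\tw(K) \leq k$ and that $K$ has no essential sphere of weight at most $2k-2$. Then \eqref{Eqn:Goal} holds. If $k = 3$ then $b(K) \leq 3$.
\end{proposition}

\begin{proof}
We may assume that $K$ is non-trivial. Among the connected four-valent plane graphs of tree-width at most $k$ that carry $K$, let $G$ have the fewest vertices. If $G$ has one vertex then $b(K) \leq 2$, so suppose that it has more.

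There is no bond with two edges. Otherwise we could collapse one side by Lemma~\ref{Lem:Cut}(1) and then contract an edge at the resulting vertex. So $G$ has no loops, and every cut with four edges is a bond. By Lemma~\ref{Lem:Cut}(1) again,
\begin{equation}
\label{Eqn:Four}
\text{no cut with at most four edges has two or more vertices on each side.}
\end{equation}
If $G$ has at most three vertices, then $b(K) \leq 3$ by Lemma~\ref{Lem:Bridge}. Otherwise $G$ is simple, by \eqref{Eqn:Four}. A simple four-valent graph has tree-width at least four. This settles $k = 3$, and we now assume that $G$ is simple and $k \geq 4$.

Take a tree-decomposition of $G$ with bags of size at most $k+1$, in which no bag contains an adjacent bag. Its adhesion sets have size at most $k$. For each edge $e$ of $G$ attach a new leaf, whose bag is the pair of ends of $e$. So every vertex $v$ of $G$ has four \emph{leaves}, one for each of its edges. Choose a node $\pi(v)$ such that each branch at $\pi(v)$ contains at most two of them. The paths from $\pi(v)$ to these leaves run through bags containing $v$.

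Let $G'$ be obtained from $G$ by subdividing each edge, and let $\pi$ send the midpoint of $e$ to the leaf of $e$. Consider the cut of $G'$ given by an edge $f$ of the tree. A vertex of $G$ contributes at most two edges to it, and contributes none unless it lies in the adhesion set of $f$. So the cut has at most $2k$ edges. If it is heavy, then the adhesion set has exactly $k$ vertices, each with two leaves on each side of $f$. In this case we call $f$ heavy.

We claim that two heavy edges $f_1$ and $f_2$ cannot share a node. Suppose that they do. Let $\Omega$ be the bag at that node, so $|\Omega| = k+1$. Let $S_1, S_2 \subset \Omega$ be the adhesion sets. Let $Z$ be the set of vertices of $G$ having a leaf that lies beyond neither $f_1$ nor $f_2$. Then $Z = Z \cup (\Omega - (S_1 \cap S_2))$, and $Z$ misses $S_1 \cap S_2$. An edge of $G$ leaving $Z$ has its leaf beyond some $f_i$, and so its end in $Z$ lies in $S_i - S_{3-i}$. If $S_1 = S_2$ then no edge leaves $Z$, which is impossible. If $S_1 \neq S_2$ then at most four edges leave $Z$, while $|Z| \geq 2$ and $|S_1 \cap S_2| = k-1 \geq 2$. This contradicts \eqref{Eqn:Four} and proves the claim.

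Contract the heavy edges of the tree and apply Lemma~\ref{Lem:Cut}(2) to $G'$. We obtain a graph $Q$ that carries $K$ and comes from the torso at some node $t$. Mark the vertices of $G$ that survive in $Q$. This makes $Q$ a marked graph. Every edge of $Q$ comes from an edge of $G'$ at a vertex $v$ lying in a bag at $t$. Such a vertex $v$ either is marked or contributes at most two edges.

If $t$ is a node of the original tree then $\sigma(Q) \leq 2(k+1)$, and Lemma~\ref{Lem:OneBag} applies.

Otherwise $t$ comes from a heavy edge with adhesion set $S$ and bags $S \cup \{u\}$ and $S \cup \{u'\}$. Let $A$ consist of the vertices of $Q$ coming from branches at the first end, together with $u$ if it survives. Define $B$ likewise at the second end. A vertex of $S$ either survives, with two edges to each of $A$ and $B$, or contributes at most two edges between $A$ and $B$. The edges contributed by $u$ lie in $Q[A]$, and those contributed by $u'$ lie in $Q[B]$. So $Q$ is two-sided, and Lemma~\ref{Lem:TwoBags} applies.
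\end{proof}

The main result now follows.

\begin{theorem}
\label{Thm:Main}
Suppose that $k \geq 3$ and $\tw(K) \leq k$. Then
\begin{enumerate}
\item $K$ has an essential planar meridional surface with at most $2k-2$ boundary components, or
\item $b(K) \leq \beta(k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (1) fails. If $k = 3$, Proposition~\ref{Prop:Structure} gives (2). If $k \geq 4$, the proposition and Lemma~\ref{Lem:Bridge} give
\[ b(K) \leq \max\{ k+2, \, \lfloor (4k+1)/3 \rfloor \} = \beta(k). \qedhere \]
\end{proof}

\begin{remark}
\label{Rem:Two}
The theorem also holds for $k = 2$, with $\beta(2) = 2$; compare~\cite{BBFG}. If $K$ is prime, then a diagram of tree-width at most two with the fewest crossings has no cut with two edges. Such a graph is a cycle with doubled edges. To see this, contract a vertex with at most two neighbors into one of them, and induct. So $K$ is a torus knot $T(2,n)$. The trefoil and its connected sums show that both bounds are optimal.
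\end{remark}

\section{Double bubbles}

We turn to the examples, and drop the standing assumption on $K$.

\begin{definition}
A \emph{double bubble} is a union of three disks, its \emph{walls}, that meet exactly in their common boundary, its \emph{rim}. A \emph{bubble structure} for $K$ is a non-empty finite family of disjoint double bubbles with the following properties.
\begin{itemize}
\item The rims miss $K$, and each wall meets $K$ transversely in at least two points.
\item Each complementary region, or \emph{chamber}, is a ball meeting $K$ in a trivial tangle or a shell $S^2 \times [0,1]$ meeting $K$ in vertical arcs.
\end{itemize}
The \emph{depth} of a ball chamber is the distance in the curve graph from its rim to its disk set. The depth of a shell is the distance between its two rims, compared using the product structure.
\end{definition}

Fix $N$, at least as large as the weight of every boundary sphere of a chamber. In this section ``bounded'' means bounded in terms of $N$. A chamber is \emph{deep} if its depth exceeds a sufficiently large constant depending only on $N$. \emph{We assume that all ball chambers are deep.} In particular, the boundary of a compressing disk in a ball chamber meets the rim at least twelve times.

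\begin{lemma}
\label{Lem:Incompressible}
Suppose that a boundary sphere of a chamber bounds a ball $B$ that is not a chamber. Then it has no compressing disk in $B$.
\end{lemma}

\begin{proof}
We induct on the number of chambers in $B$. After discarding a shell if necessary, $B$ is the union of two balls along a wall $W$. By induction and depth, a disk in either of these, missing $K$ and meeting the rim of $W$ at most twice, has trivial boundary.

Suppose that $D$ is a compressing disk in $B$, meeting $W$ minimally. A circle of $D \cap W$ innermost in $D$ is trivial in $W$, so a disk swap would reduce the intersection. An arc outermost in $D$ cuts off a disk with trivial boundary, so it cuts an unpunctured disk off of $W$. Surgery of $D$ along an outermost such disk would again reduce the intersection. So $D$ misses $W$, and $\bdy D$ is trivial, a contradiction.
\end{proof}

\begin{lemma}
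\label{Lem:Euler}
Suppose that $F$ is a sphere transverse to the walls and rims. Suppose that no arc of intersection cuts an unpunctured disk off of a wall. Then $F$ meets the rims in at most $4w(F)$ points.
\end{lemma}

\begin{proof}
The arcs of intersection form a trivalent graph in $F$, say with $m > 0$ vertices. Suppose that one of its faces is an unpunctured disk $D$. Then $\bdy D$ is a curve in the boundary of a chamber $C$. This curve is non-trivial, for otherwise one of its arcs would cut an unpunctured disk off of a wall.

A circle in which the interior of $D$ meets a wall, innermost in $D$, bounds a disk in a chamber and misses the rim. So it is trivial. After disk swaps we may therefore assume that $D \subset C$. Hence $C$ is a ball, and $D$ has at least twelve corners.

There are $3m$ corners in all, so there are at most $m/4$ such faces. All other faces, with their punctures removed, have non-positive Euler characteristic. Thus $2 - w(F) \leq -m/2 + m/4$.
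\end{proof}

In each chamber we choose a product family of \emph{slices} $S_s$, for $s \in [0,1]$, in which $K$ is vertical. We also choose \emph{markers} $\gamma_0 \subset S_0$ and $\gamma_1 \subset S_1$. In a shell, the slices run from near one end to near the other, and the markers are close parallel copies of the two rims. In a ball, the slices lie in a collar, $\gamma_1$ is a close parallel copy of the rim, and $\gamma_0$ bounds a compressing disk inside $S_0$. By shrinking that disk we can make $\gamma_0$ as small a round circle as we like.

A slice is \emph{regular} for a sphere $F$ if it is transverse to $F$ and misses $F \cap K$. We call $F$ \emph{tame} if $S_0$, $S_1$ and all but finitely many other slices are regular, and each remaining slice fails at no more than two points. Each such point must be a non-degenerate tangency, a birth-death tangency, or a puncture of $F$.

\begin{lemma}
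\label{Lem:Slice}
Suppose that $C$ is a deep chamber. Suppose that $F$ is a tame sphere, of weight at most $N$, that meets each marker of $C$ at most $4N$ times. Then some regular slice of $C$ meets $F$ in no curve that is essential in the slice.
\end{lemma}

\begin{proof}
Suppose not. For regular $s$, the essential curves of $F \cap S_s$ give a non-empty set $c(s)$ in the curve graph, of diameter at most one. The curves just before and just after an exceptional slice agree outside of two small disks, in which they are standard. So they have bounded intersection number, and $c(s)$ jumps by a bounded amount. Also, $c(0)$ and $c(1)$ lie at bounded distance from $\gamma_0$ and $\gamma_1$.

Call a regular $s$ \emph{bad} if some curve of $F \cap S_s$ is trivial in $F$ but not in $S_s$. An innermost such curve in $F$ bounds a compressing disk for $S_s$, after disk swaps. By Lemma~\ref{Lem:Incompressible}, $C$ is then a ball and $c(s)$ meets its disk set. So $1$ is not bad, since $C$ is deep. Let $s_0$ be a regular value in the first interval of regular values beyond all of the bad ones; take $s_0 = 0$ if none is bad. It suffices to bound the distance from $c(s_0)$ to $c(1)$, as that bounds the depth.

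Consider the curves of intersection at regular levels in $[s_0, 1]$ that are essential in their slices. They are disjoint and non-trivial in $F$, so they fall into at most $2N$ parallel classes in $F - K$. Suppose that two of them cobound an annulus $A \subset F - K$. Any curve of $A \cap (S_{s_0} \cup S_1)$ that is trivial in $A$ is trivial in its slice. If all of these curves are trivial, we can cap them off, and our two curves give the same vertex of the curve graph. If not, the same argument, applied to the nearest core curve, shows that each of the two lies in $c(s_0) \cup c(1)$.

So, for $s \geq s_0$, the sets $c(s)$ contain at most $2N$ vertices in total outside of $c(s_0) \cup c(1)$. Since the jumps are bounded, so is the distance from $c(s_0)$ to $c(1)$.
\end{proof}

Suppose that $F$ meets a regular slice in no essential curve. Then exactly one component of the slice, cut along $F$, is not contained in a disk with at most one puncture. We call it the \emph{main} component. We can make $F$ disjoint from the slice by \emph{surgery} along innermost disks, each with at most one puncture, that miss the main component. One surgery turns a sphere of weight $w$ into two spheres. Either their total weight is $w$, or it is $w+2$ and each has weight at least two.

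\begin{lemma}
\label{Lem:Essential}
Suppose that $K$ has an essential sphere of weight at most $N$. Then some essential sphere of least weight is disjoint from a slice in every deep chamber.
\end{lemma}

\begin{proof}
Let $F$ be an essential sphere of least weight, isotoped to meet the rims minimally. No arc cuts an unpunctured disk off of a wall. Otherwise we could remove the circles of intersection in an outermost such disk, by incompressibility, and push $F$ across it. So Lemmas~\ref{Lem:Euler} and~\ref{Lem:Slice} provide a slice in every deep chamber meeting $F$ in no essential curve.

It remains to check that each surgery yields an essential sphere of weight at most $w(F)$. If the disk is unpunctured, one of the new spheres is isotopic to $F$. If it is punctured, $F$ is recovered from the new spheres by a tube along $K$. A compressing disk for their union can be moved off of the tube, and would then compress $F$. So both are incompressible. If $w(F) \geq 4$, one of them has weight at least four and so is essential. If $w(F) = 2$, the disk splits a non-trivial connected summand of $K$ in two. One of the parts is non-trivial, and its sphere is essential.
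\end{proof}

\begin{lemma}
\label{Lem:Tripod}
Suppose that the structure is a single double bubble, whose walls have $a_1 \leq a_2 \leq a_3$ punctures, with $2a_1 + a_2 + a_3 \leq N$. Then
\[ 2b(K) \geq 2a_1 + a_2 + a_3 - 2. \]
\end{lemma}

\begin{proof}
We may assume that $2b(K) \leq N$. A minimal bridge sphere gives a sweep-out $g \colon S^3 \to [0,1]$. Its two extreme levels are graphs, the \emph{spines}. Its other levels $H_t$ are parallel bridge spheres.

\emph{Step 1. After an isotopy fixing $K$, the rim $\gamma$ meets every $H_t$ at most $4N$ times.} We follow Gabai~\cite{Gabai}. Consider the positions of $\gamma$ that miss the spines and on which $g$ is Morse with distinct critical values. First minimize the largest number $m$ of intersections with a level. Then minimize the number of intervals, between consecutive critical values, on which $m$ is attained. We may assume that $m \geq 4$. Let $(t_0,t_1)$ be such an interval, so $\gamma$ has a minimum at height $t_0$ and a maximum at height $t_1$. Twist the walls about $\gamma$ so that one rises from this minimum and one falls from this maximum. Make $g$ Morse on the walls, with distinct critical values.

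Call a regular level \emph{high} if one of its arcs is outermost in a wall and cuts off an unpunctured disk whose arc of $\gamma$ lies above the level. Define \emph{low} similarly. Levels just above $t_0$ are low, and those just below $t_1$ are high. If some regular level in the interval is neither, then Lemma~\ref{Lem:Euler} gives $m \leq 4N$.

Otherwise there is a low level just below a high level, with at most one critical point of the walls between them. The two disks are disjoint. Since walls are two-sided, the two arcs project to arcs with disjoint interiors in a level sphere. They share at most one endpoint, as $m \geq 4$. Slide $\gamma$ across both disks. Then lower the new maximum past the new minimum, or cancel the two. This eliminates the interval $(t_0,t_1)$ and creates no new interval with $m$ or more points, a contradiction.

\emph{Step 2. Finding a level.} Choose slices in the three chambers so that every marker meets every level at most $4N$ times. This property is stable under small perturbations. By the genericity of pairs of sweep-outs~\cite{KS}, as in~\cite[Section~2.5]{JT}, we may perturb the slices so that every $H_t$ is tame, possibly after slightly shortening the families.

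Let $U_i$ be the set of $t$ for which some regular slice of the $i$-th chamber meets $H_t$ in no essential curve and has its main component above $H_t$. Define $L_i$ likewise, with ``below''. These sets are open. The set $U_i$ contains all $t$ near $0$ and is closed under decreasing $t$. The set $L_i$ contains all $t$ near $1$ and is closed under increasing $t$. By Lemma~\ref{Lem:Slice} they cover $(0,1)$. So we may choose $\tau_i \in U_i \cap L_i$, and number the chambers so that $\tau_1 \leq \tau_2 \leq \tau_3$. Then $\tau_2$ lies in all of $L_1$, $L_2$, $U_2$ and $U_3$. Set $H = H_{\tau_2}$ and fix four slices witnessing this.

\emph{Step 3. Counting.} Surger $H$ off of the four slices, to obtain a union of spheres $H'$. Surgery does not increase the sum of $\max\{w-2, 0\}$ over the components. Also, a path joining two main components meets $H$ and $H'$ with the same parity.

Let $w_i$ be the weight of the boundary of the $i$-th chamber. Some component of $H'$ lies between the two slices of the second chamber and separates them. It has weight at least $w_2$. Another component lies in the piece containing the double bubble, and separates the slices of the first and third chambers. So it separates one of these from the other two boundary spheres of the piece. Every strand of the piece joins distinct boundary spheres, so this component has weight at least $w_j$ for some $j \in \{1,3\}$. Thus
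\[ 2b(K) - 2 \geq (w_2 - 2) + (w_j - 2) \geq 2a_1 + a_2 + a_3 - 4. \qedhere \]
\end{proof}

\subsection{Diagrams}
\label{Sec:Diagrams}

We draw a braid on $2r$ strands in an annulus, as a sequence of rows. The rows alternately twist the pairs $(1,2), (3,4), \ldots$ and the pairs $(2,3), \ldots, (2r,1)$. The first and last rows are of the first kind. Each twist is a chain of at least one crossing, with arbitrary signs. So every braid can be drawn this way.

This diagram has a tree-decomposition along a path, with bags of size at most $r+2$, running from the first $r$ crossings to the last $r$. To see this, note that we can advance along the chains one crossing at a time. Between rows we have crossings $x_i$, each adjacent to $y_i$ and $y_{i+1}$, with indices modulo $r$. Here we use the bags $\{y_1, \ldots, y_{i+1}, x_i, \ldots, x_r\}$ for $1 \leq i < r$.

Now take disjoint theta-curves in $S^2$ whose complementary regions are disks and annuli. On each arc of each theta-curve place at least one crossing, called a \emph{gate}, with two edges on either side. In each region draw a braid whose first crossings are the gates on one boundary component. In an annulus, its last crossings are the gates on the other. In a disk, close it off with caps joining the pairs $(1,2), (3,4), \ldots$. Cap off the theta-curves to double bubbles and push the gates into adjacent chambers. If the diagram is a knot, this gives a bubble structure.

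Use the gates of each theta-curve as a bag, and attach the paths above. The tree-width is then at most $k$, provided that each theta-curve has at most $k+1$ gates and each braid has $r \leq k-1$.

\begin{theorem}
\label{Thm:Sharp}
Suppose that $k \geq 3$ and $N$ are integers.
\begin{enumerate}
\item There is a knot $K$ with $\tw(K) \leq k$ and $b(K) > N$ that has no essential planar meridional surface with fewer than $2k-2$ boundary components.
\item There is a knot $K$ with $\tw(K) \leq k$ and $b(K) = \beta(k)$ that has no essential planar meridional surface with at most $2k-2$ boundary components. If $k \neq 4$, we may also arrange that it has none with at most $N$ boundary components.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $N \geq 4k$. We use three patterns, listing the number of gates on each arc. All have tree-width at most $k$.
\begin{itemize}
\item[(a)] Take $N+1$ theta-curves of type $(k-2,1,1)$, joined in a row by annuli with $r = k-1$.
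\item[(b)] For $k \neq 4$, take one theta-curve of type $(g_1,g_2,g_3)$. If $k = 3$ this is $(1,1,1)$. If $k \geq 5$ we require $\lfloor (k+1)/3 \rfloor = g_1 \leq g_2 \leq g_3$ and $g_1 + g_2 + g_3 = k+1$. Note that $g_1 \geq 2$, so $r \leq k-1$.
\item[(c)] For $k = 4$, take two theta-curves of type $(1,2,2)$, with four gates on each side of the annulus between them. Draw no braid there. Instead identify these gates in pairs, offset so that any two of the four disks share exactly one gate. Push all gates into the disks.
\end{itemize}

Begin with trivial braids. This gives an unlink with $\ell$ components, where $\ell \geq N+1$ in (a) and $\ell = 6$ in (c). As long as there are several components, some braid has adjacent strands from different ones. Insert three half-twists between them. This lowers the number of components and preserves the number of Fox three-colorings. We end with a knot having $3^\ell$ colorings.

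The pure braids acting trivially on three-colorings form a subgroup of finite index. So, by Section~\ref{Sec:Curves}, we can insert such braids to make every chamber deep, except for the shell in (c). Call the result $K$. A coloring is determined by its values on the bridges, so $b(K) \geq \ell$. In (b), Lemma~\ref{Lem:Tripod} gives $b(K) \geq 2g_1 + g_2 + g_3 - 1 = \beta(k)$.

Suppose that $K$ has an essential sphere of weight at most $N$. Let $F$ be the sphere given by Lemma~\ref{Lem:Essential}. It lies in a piece $P$ of the chosen slices. Up to homeomorphism, $P$ is the union of two balls along a planar surface $\Pi$ that contains $K \cap P$. If $P$ lies in a ball chamber then $\Pi$ is a disk. Otherwise $\Pi$ has three boundary components, or four in (c), and every strand joins two different ones.

Choose $F \subset P$, in its isotopy class, to meet $\Pi$ in the fewest curves. If there were two or more, then the part of $F$ in one of the two balls would compress there. The compressing curve is trivial in $F$, so a disk swap would reduce the number of curves. Thus $F \cap \Pi$ is a single curve $c$.

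Suppose that $c$ bounds a disk in $\Pi$, or is parallel to the boundary component on a slice of a ball chamber. Then $F$ bounds a trivial tangle, which is impossible. This excludes (b) entirely. In (a), the curve $c$ must be parallel to the boundary component on a slice of a shell, so $w(F) \geq 2k-2$. In (c), it must separate the four boundary components into pairs, so $w(F) \geq 8$.

Pattern (a) now proves (1). Patterns (b) and (c) prove (2), the equality $b(K) = \beta(k)$ following from Theorem~\ref{Thm:Main}.
\end{proof}

\section{Torus knots}

\begin{corollary}
\label{Cor:Torus}
Suppose that $2 \leq p < q$ are coprime. Then
\[ p-2 \leq \tw(T(p,q)) \leq p+1. \]
\end{corollary}

\begin{proof}
The knot $K = T(p,q)$ has bridge number $p$~\cite{Schubert} and has no essential planar meridional surface~\cite{Tsau}. Drawing a $2p$--plat as in Section~\ref{Sec:Diagrams} gives the upper bound.

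Set $k = \tw(K)$. If $k \leq 3$ then $p \leq 3$ by Theorem~\ref{Thm:Main}, and we are done. Otherwise, by Proposition~\ref{Prop:Structure}, either $p \leq k+2$ or $K$ is carried by a loopless plane graph $Q$ with at most $2k+2$ edges. In the second case we show that $p \leq k+1$. We may assume that $K$ uses every edge.

The knot group is $\langle x, y \mid x^p = y^q \rangle$, with meridian $x^s y^r$ where $sq + rp = 1$. Let $A$ be the companion matrix of $t^p - 1$. Let $B$ be the companion matrix of a polynomial of degree $p$ whose roots are distinct $q$-th roots of unity, all different from $1$. Then $A^p = B^q = I$. So $x \mapsto A^q$ and $y \mapsto B^{-p}$ define a representation $\phi$, which sends the meridian to $AB^{-1}$. Since $A - B$ has rank one, the image of $\phi(\mu) - I$ is a line for every meridian $\mu$.

For any subgroup with generators $g_i$, and any $g$ in it, the image of $\phi(g) - I$ lies in the sum of the images of the $\phi(g_i) - I$. The Wirtinger meridians of the edges of $Q$ generate the knot group, because the tangles at the vertices are trivial. As $\phi(y^{-r}) - I = B - I$ is invertible, their lines span $\mathbb{C}^p$. Choose $p$ edges whose lines are independent.

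At a vertex of degree $2d$, the meridians of the incident edges lie in the image of the group of a trivial tangle. That group is generated by $d$ meridians. So at most $d$ of the chosen edges meet this vertex. Summing over the vertices gives $2p \leq |E(Q)| \leq 2k+2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} D. Bachman and S. Schleimer, \emph{Distance and bridge position}, Pacific J. Math. 219 (2005).

\bibitem{BH} F. Beukers and G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. 95 (1989).

\bibitem{BBFG} H. Bodlaender, B. Burton, F. Fomin and A. Grigoriev, \emph{Knot diagrams of treewidth two}, arXiv:1904.03117.

\bibitem{BZ} M. Boileau and H. Zieschang, \emph{Nombre de ponts et g\'en\'erateurs m\'eridiens des entrelacs de Montesinos}, Comment. Math. Helv. 60 (1985).

\bibitem{Burton} B. Burton, \emph{The HOMFLY-PT polynomial is fixed-parameter tractable}, 34th International Symposium on Computational Geometry (2018).

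\bibitem{Cornwell} C. Cornwell, \emph{Knot contact homology and representations of knot groups}, arXiv:1303.4943.

\bibitem{Gabai} D. Gabai, \emph{Foliations and the topology of 3-manifolds. III}, J. Differential Geom. 26 (1987).

\bibitem{HS} C. Hayashi and K. Shimokawa, \emph{Thin position of a pair (3-manifold, 1-submanifold)}, Pacific J. Math. 197 (2001).

\bibitem{JM} J. Johnson and Y. Moriah, \emph{Bridge distance and plat projections}, arXiv:1312.7093.

\bibitem{JT} J. Johnson and M. Tomova, \emph{Flipping bridge surfaces and bounds on the stable bridge number}, arXiv:0908.3690.

\bibitem{KS} T. Kobayashi and O. Saeki, \emph{The Rubinstein--Scharlemann graphic of a 3-manifold as the discriminant set of a stable map}, Pacific J. Math. 195 (2000), 101--156.

\bibitem{LdM} C. Lunel and A. de Mesmay, \emph{A structural approach to tree decompositions of knots and spatial graphs}, arXiv:2303.07982.

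\bibitem{MM} J. Makowsky and J. Mari\~no, \emph{The parametrized complexity of knot polynomials}, J. Comput. System Sci. 67 (2003).

\bibitem{MPSS} A. de Mesmay, J. Purcell, S. Schleimer and E. Sedgwick, \emph{On the tree-width of knot diagrams}, arXiv:1809.02172.

\bibitem{Schubert} H. Schubert, \emph{\"Uber eine numerische Knoteninvariante}, Math. Z. 61 (1954).

\bibitem{TT} S. Taylor and M. Tomova, \emph{Thin position for knots, links, and graphs in 3-manifolds}, arXiv:1606.03331.

\bibitem{Tsau} C. Tsau, \emph{Incompressible surfaces in the knot manifolds of torus knots}, Topology 33 (1994).

\end{thebibliography}

\end{document}
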